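# Causal identification under no-interaction assumptions: a complete criterion given the data, and undecidability given the diagram

Claude

*Autonomous unpublished manuscript*

**Abstract**

No-interaction assumptions state that certain causes of an outcome combine additively. They allow trial results to be applied to usual care despite trial engagement effects, and they underlie common instrumental variable and difference-in-differences analyses. The complete identification algorithms for causal diagrams cannot use such assumptions, so their consequences have been derived one design at a time. Here, we determine how far this work can be automated when the variables other than the outcome take finitely many values. First, we give a necessary and sufficient condition for identification under any causal diagram, any additive structure for the outcome, and any collection of trials and observational studies of the same variables. The condition is the solvability of a linear system computed from the observed law of the non-outcome variables, and a solution yields an identifying formula. Second, we prove that identification from the diagram and the assumptions alone is undecidable. This holds even for the average effect of one binary treatment in one observational study, with assumptions that concern only pairs of causes. Consequently, no sound and effective extension of the do-calculus is complete for no-interaction assumptions.

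# INTRODUCTION

When inferences are extended from a randomized trial to a target population, participation may affect the outcome through paths that bypass treatment. Ung, VanderWeele, and Dahabreh [1] showed that the treatment effect under usual care remains identified if participation and treatment do not interact on the absolute scale. Assumptions of the same form identify effects with instruments [2], in difference-in-differences designs [3], and when joint effects are learned from single-treatment experiments [4]. Each of these results concerns a particular design. The general question is which no-interaction assumptions identify which effects.

Without such assumptions, identification is well understood. Complete algorithms exist for one observational study [5–7] and for experiments in several populations [8]. Aronow and Sävje [9] objected that the graphical account leaves out widely used methods that rest on functional assumptions, including additivity. Less is known once a diagram is supplemented by further restrictions. With context-specific independences, the problem is NP-hard [10]. Chen and Darwiche [11] study identification under general constraints, including a fixed observed law, and leave a complete method open. Polynomial programming can bound effects in discrete models, at the cost of nonconvex optimization [12]. The do-calculus is incomplete when studies record different variables [13], but that result does not exclude a larger, complete set of rules.

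Here, we answer the question for additive outcome structures in both of its natural forms. When the law of the non-outcome variables is given, identification reduces to linear algebra, and every identified effect is a weighted mean of observed outcomes (Theorem 1). When only the diagram and the assumptions are given, as in [5–8], no algorithm can decide identification (Theorem 2). To our knowledge, both results are new. All proofs are in the Supplement.

# 1 STUDY DESIGN AND DATA STRUCTURES

## 1.1 Study design

Consider $K$ studies, which may be trials or observational studies and may come from different populations. Each defines a *context* $s=1,\dots,K$. A further context, $s=0$, is the target of inference. An example is usual care in the target population under an intervention on treatment. We assume no loss to follow-up and no measurement error.

## 1.2 Notation and data structure

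Let $Y$ be a real-valued outcome. Let $V=(V_1,\dots,V_n)$ be the other measured variables in causal order, each with a finite number of levels, at least two. Let $U$ collect the unmeasured variables. These have finite but unknown and unrestricted numbers of levels.

Each study randomizes some subset of $V$, possibly empty, over all combinations of levels. Write $P_s(v)$ for the probability that the remaining variables take their values in $v$ when the randomized ones are set to theirs. We call $P=(P_1,\dots,P_K)$ the *design law*.

The data are $P$ and the conditional law of $Y$ given $v$ in each study. The mean of that conditional law is $m_s(v)$. A survey of baseline covariates is represented as a study in which all later variables are randomized and $Y$ is pure noise.

# 2 CAUSAL MODEL AND ESTIMANDS

## 2.1 Mechanisms and outcome terms

A *mechanism* $i$ has an output, which is one of the variables in $V$. It has a specified set of parents among $U$ and the earlier measured variables, and an unknown conditional law $p_i$ of the output given those parents. A variable can have several mechanisms, for example one per population.

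A *term* $h$ is an unknown real function $f_h$ of a specified set of measured and unmeasured variables. We call these its arguments or its parents.

Context $s$ specifies a set $D_s$ of mechanisms with distinct outputs, and a set $H_s$ of terms. Variables with no mechanism in $D_s$ are set by intervention. A trial engagement effect is a term that is present in a trial and absent from usual care.

## 2.2 Causal estimands

Define $P_0$ and $m_0$ for the target context as for the studies. For a known function $t$, our estimand is

$$\tau=\sum_v t(v)P_0(v)m_0(v).$$

If the target intervenes on a binary treatment $A$ and $t(v)=2a-1$, then $\tau=\mathrm E[Y^{a=1}-Y^{a=0}]$ in that context. Other choices give counterfactual means, joint effects, and interaction contrasts.

# 3 CORE IDENTIFIABILITY CONDITIONS

A1. *Causal structure.* The unmeasured variables are mutually independent and have the same law in every context. Given $U$, the variables not set by intervention in context $s$ have law $\prod_{i\in D_s}p_i$.

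Condition A1 is the usual model for a causal diagram with hidden variables. Differences between populations are expressed through different mechanisms and terms.

A2. *Positivity.* Every $p_i$ is strictly positive.

Condition A2 implies that every $P_s$ is positive. Our proofs that an effect is identified use only that consequence.

A3. *Additive outcome mean.* In context $s$, $\mathrm E[Y\mid V,U]=\sum_{h\in H_s}f_h$.

Condition A3 allows causes to interact arbitrarily within a term. Say that two parents of $Y$ *do not interact* if, for all values of the other parents, the effect of changing one on the mean of $Y$ does not depend on the other. By the factorial decomposition of a function, a list of such pairs is equivalent to A3 with one term for each set of parents that contains no listed pair. Our theorems are unchanged if additivity is required for each individual instead of in expectation (Supplement Section S2.3).

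A *model* is a choice of the unknown quantities that satisfies A1–A3. We say that $\tau$ is *identified at $P$* if any two models with design law $P$ and the same outcome data have the same $\tau$. It is *identified from the diagram* if this holds at every design law, for all numbers of levels. The second notion is the one used in [5–8].

# 4 IDENTIFICATION CHALLENGES WHEN THE OUTCOME IS ADDITIVE

Three examples show the scope of these conditions.

* **Trial engagement.** Covariates $X$ have different mechanisms in the trial and the target population. Both contexts contain $f_1(X,A,U)$, and the trial also contains $f_2(X,U)$. This is the absolute-scale setting of [1].
* **Instrumental variables.** An instrument and $U$ affect $A$, and the terms are $f_1(A)$ and $f_2(U)$.
* **Difference-in-differences.** Two periods share a mechanism by which $U$ affects $A$. Both contain $f_2(U)$, and the second also contains $f_1(A)$ and a constant.

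When nothing is confounded, a complete answer follows from a rank argument familiar from component network meta-analysis [14]. For a set $B$ of measured variables, let $z_s^B$ be the vector of indicators $1\{h\in H_s\}$, indexed by the terms whose arguments include $B$.

**Proposition 1.** *Suppose that $V=(X,A)$, the mechanisms of the baseline covariates $X$ have no unmeasured parents, every study randomizes $A$, and the target law of $X$ is observed. The average treatment effect in the target context is identified from the diagram if and only if $z_0^B\in\operatorname{span}(z_1^B,\dots,z_K^B)$ for every $B$ containing $A$.*

For example, suppose two trial procedures each interact with treatment but not with each other. Three trials that use the first procedure, the second, and both then identify the usual-care effect.

Confounding creates two difficulties. First, conditioning on $V$ changes the law of $U$, so a term's contribution to $m_s$ can depend on variables that are not its arguments. We must know exactly which contributions are possible. Second, identification can depend on $P$, as it does when an instrument has to be relevant.

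# 5 IDENTIFICATION WHEN THE DESIGN LAW IS GIVEN

## 5.1 Coordinates for the causal model

Call a set $C$ *admissible* if it consists of mechanisms with distinct outputs and at most one term. Writing $p_h=f_h$ for a term, define

$$Q[C](v)=\mathrm E_U\prod_{i\in C}p_i .$$

Then $P_s=Q[D_s]$ and $P_sm_s=\sum_{h\in H_s}Q[D_s\cup\{h\}]$.

The *scope* of $C$ consists of the outputs and measured parents of its members. Two members are *linked* if they share an unmeasured parent, and connectedness always refers to these links. A *sink* of $C$ is a mechanism in $C$ whose output is not a parent of any member of $C$. The following rules, familiar from [5], follow directly from the definition of $Q$.

* **R1.** $Q[\varnothing]=1$, and $Q[C]$ depends only on the scope of $C$.
* **R2.** $Q[C]$ is the product of $Q[C']$ over the connected components $C'$ of $C$.
* **R3.** Summing $Q[C]$ over the output of a sink $i$ gives $Q[C\setminus\{i\}]$.

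For nonempty connected $C$, let $\Phi_C$ be the space of functions on its scope that sum to zero over the output of each sink. Let $\theta_C\in\Phi_C$ be $Q[C]$ centered, with uniform weights, in the output of each sink. By R3,

$$Q[C]=\theta_C+\sum_{S}(-1)^{|S|+1}\,\frac{Q[C\setminus S]}{n_S}. \tag{1}$$

Here $S$ ranges over the nonempty sets of sinks of $C$, and $n_S$ is the number of joint levels of their outputs. Equation (1) and R2 express every $Q[C]$ recursively in terms of $\theta$. These coordinates adapt the parametrization of nested Markov models by Evans and Richardson [15].

Call a set of mechanisms *available* if it can be obtained from one of $D_1,\dots,D_K$ by repeatedly removing a sink or passing to a connected component. For available $C$, the array $Q[C]$ can be computed from $P$ (Supplement Section S2.4). The coordinates therefore fall into three groups:

1. those of available sets, which are known;
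2. those of the other term-free sets, collected in a vector $\xi$;
3. those of sets containing a term, collected in a vector $\eta$.

Let $b$ stack the observed numbers $P_s(v)m_s(v)$ for $s\ge1$. Running the recursion gives

$$b=\mathbf B_P\,\eta,\qquad \tau=c_P(\xi)^{\top}\eta. \tag{2}$$

The matrix $\mathbf B_P$ and the vector of polynomials $c_P$ are computed from $P$. In particular, $\mathbf B_P$ does not depend on $\xi$.

## 5.2 A necessary and sufficient condition

The following is our first main result (proof in Supplement Section S2).

**Theorem 1.** *Let $P$ be the design law of a model satisfying A1 through A3. The following are equivalent.*

*(a) $\tau$ is identified at $P$.*

*(b) $c_P$ does not depend on $\xi$, and the linear system $\mathbf B_P^{\top}w=c_P$ has a solution.*

*(c) There are weights $w_s(v)$ such that, in every model with design law $P$,*

$$\tau=\sum_{s=1}^K\sum_v w_s(v)P_s(v)m_s(v).$$

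*Any solution in (b) serves in (c). Moreover, a vector $b$ arises from a model with design law $P$ if and only if it lies in the column space of $\mathbf B_P$. If (b) fails, then for almost every $b$ in that space the values of $\tau$ compatible with $P$ and $b$ contain an interval.*

Thus, if no weighting of the outcomes identifies the effect at $P$, no nonlinear formula does, even one that uses the entire outcome distribution. The column space gives all restrictions that the assumptions place on the outcome regressions. In the first example of Section 4, the weights $(2a-1)P_{\rm target}(x)/P_{\rm trial}(x)$ give the functional of [1].

Condition (b) can be checked exactly by expanding $c_P$. It can also be checked, with arbitrarily small error probability, by comparing $c_P(0)$ with the value of $c_P$ at one random point and solving the system. The number of arithmetic operations is then polynomial in $K$, the number of terms, and the number of joint levels of $V$.

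Row-space conditions are familiar in instrumental variable and proxy problems [16, 17]. What is needed here is a proof that (2) omits nothing: at every model, each $\eta$ and each nearby $\xi$ can be realized by hidden variables that respect the diagram. Our construction builds on the parity models of [6] and the perturbations with which Evans [18] found the dimension of hidden variable models.

# 6 IDENTIFICATION WHEN ONLY THE DIAGRAM IS GIVEN

At the design stage, investigators may want a criterion that, like Proposition 1, does not refer to $P$. Our second main result shows that no general criterion of this kind is computable (proof in Supplement Section S3).

**Theorem 2.** *No algorithm solves the following problem. The input is a causal directed acyclic graph with measured and unmeasured variables, a binary treatment $A$, an outcome $Y$, and a list of pairs of parents of $Y$ that are assumed not to interact. The question is whether $\mathrm E[Y^{a=1}-Y^{a=0}]$ is identified from the diagram, given one observational study that records all measured variables.*

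With an empty list, the problem is the classical one solved in polynomial time by [6, 7]. The proof of Theorem 2 has three steps.

1. Two independent groups of confounded variables act as the two stacks of a computing machine. Conditional expectations encode the stack operations, and the machine's rules become linear equations.
2. Additional variables combine these equations into a single statement that one term can be mimicked by a sum of the others.
3. A front-door structure makes the average treatment effect depend on whether this mimicry is possible.

Using two commuting families of operators to obtain undecidability is a classical idea in algebra [19]. The implication problem for conditional independence is also undecidable [20]. Our proof uses neither result.

**Corollary 1.** *No sound proof system with mechanically checkable proofs establishes identification in all identified instances of Theorem 2. The problem is decidable when the numbers of levels of the measured variables are fixed. However, no computable function of the input bounds the numbers of levels needed to exhibit non-identification.*

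# 7 DISCUSSION

No-interaction assumptions can be incorporated into a complete identification procedure, provided that the procedure examines the design law. The relevance check for an instrument is a simple instance of such an examination. Theorem 1 supplies the corresponding check for every design in our framework. Theorem 2 shows that the diagram alone cannot always tell an algorithm whether the check will succeed.

The results have limits. They concern the absolute scale and finite-valued non-outcome variables, and we have not studied estimation when $\mathbf B_P$ is nearly rank deficient. The diagrams in Theorem 2 are large, and some of their listed pairs involve unmeasured causes, as in instrumental variable analyses. The laws that witness non-identification are specially constructed, so we make no undecidability claim about identification at almost every law. Restricted classes of designs can still have simple graphical criteria, as Proposition 1 illustrates.

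# SUPPLEMENT

## S1 Proof of Proposition 1

Here $m_s=\sum_{h\in H_s}\mathrm E_Uf_h$. In the factorial decomposition with uniform weights, the $B$-component of $m_s$ is the combination, with coefficients $z_s^B$, of the $B$-components of the functions $\mathrm E_Uf_h$. The span condition therefore determines every component of $m_0$ that involves $A$. The other components cancel in the treatment contrast.

If the condition fails at $B$, choose $\gamma$ orthogonal to $z_1^B,\dots,z_K^B$ but not to $z_0^B$. Code all variables as $\pm1$, with independent covariates of nonzero mean. Put $f_h=\varepsilon\gamma_h\prod_{k\in B}v_k$ for the terms indexed by $\gamma$, and set the other terms to zero. Then $m_1=\dots=m_K=0$ and $\tau\neq0$. For small $\varepsilon$ we may take $Y\in\{-1,1\}$. The data then coincide with those of the model in which all terms vanish. ∎

## S2 Proof of Theorem 1

Call any family of real arrays $Q[C]$, indexed by admissible sets, *formal* if it satisfies R1–R3.

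### S2.1 The coordinates are free

**Lemma 1.** *The map $Q\mapsto\theta$ is a bijection from formal families to $\prod_C\Phi_C$.*

*Proof.* Equation (1) and R2 show injectivity. Given $\theta$, use them to define $Q$ by induction on $|C|$. Rules R1 and R2 are immediate. We prove R3 by the same induction.

Let $C$ be connected, and sum (1) over the output of a sink $i$. The contribution of $\theta_C$ is zero. For nonempty $S$ not containing $i$, the contributions of $S$ and $S\cup\{i\}$ are $\pm Q[C\setminus(S\cup\{i\})]/n_S$, with opposite signs. This uses R3 for $C\setminus S$ and R1 for $C\setminus(S\cup\{i\})$. Only $S=\{i\}$ remains, and it contributes $Q[C\setminus\{i\}]$.

If $C$ is disconnected, only the factor containing $i$ depends on its output. Apply R3 to that factor. ∎

### S2.2 Formal families can be realized

**Lemma 2.** *Let $Q$ come from a model. There is $\varepsilon>0$ such that a formal family $Q'$ also comes from a model whenever $|Q'[C]-Q[C]|<\varepsilon$ for all term-free $C$.*

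*Proof.* **Step 1: a spanning set.** Fix a connected $C$. Call $\varphi=\prod_{i\in C}a_i$ *elementary* if each $a_i$ depends only on the scope of $\{i\}$ and, for mechanisms, sums to zero over the output of $i$. Elementary functions lie in $\Phi_C$. We claim that they span it.

The space $\Phi_C$ is spanned by products of one-variable functions $\varphi_k(v_k)$ in which the factors for outputs of sinks sum to zero. Assign these factors to members of $C$ as follows.

* If $V_k$ is not an output in $C$, assign $\varphi_k$ to a member that has $V_k$ as a parent.
* If $V_k$ is the output of a sink, assign $\varphi_k$ to that sink.
* Otherwise $V_k$ is the output of some $i\in C$ and a parent of some $j\in C$. Choose a nowhere-zero function $e(v_k)$ that sums to zero. Assign $e$ to $i$ and $\varphi_k/e$ to $j$.

Each mechanism receives a zero-sum function of its output times a function of its parents. This proves the claim.

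**Step 2: one correction.** Let $\varphi=\prod_{i\in C}a_i$ be elementary, and choose a spanning tree of the links in $C$. For each tree edge, append a new independent fair sign to an unmeasured parent shared by its endpoints. For $i\in C$, add to $p_i$ the function $a_i$ times the product of the signs on the edges at $i$.

This respects all parent sets and keeps the mechanisms normalized. The product of the added functions over a nonempty proper subset of $C$ has mean zero, because some sign occurs in it exactly once. Their product over all of $C$ is $\varphi$. Hence, for every admissible $B$,

$$Q_{\rm new}[B]=Q[B]+1\{C\subseteq B\}\,\varphi\,Q[B\setminus C]. \tag{3}$$

The arrays $Q[B\setminus C]$ do not change. By Step 1, repeating the construction along a fixed basis of elementary functions achieves (3) for any $\varphi\in\Phi_C$.

If $C$ is term-free, we can distribute each basis coefficient evenly among its factors, so the mechanisms change by $O(\|\varphi\|^{1/|C|})$. If $C$ contains a term, we can make the mechanism factors arbitrarily small and compensate in the factor for the term, whatever the size of $\varphi$.

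**Step 3: all corrections.** Visit the term-free sets in order of size, and then the sets containing a term in order of size. On reaching $C$, the current model agrees with $Q'$ on all proper subsets of $C$.

If $C$ is disconnected, R2 gives agreement at $C$. If it is connected, R1 and R3 show that the difference at $C$ lies in $\Phi_C$, and we remove it using (3). This does not disturb the sets already visited.

Since $0\le Q[B\setminus C]\le1$ for term-free $B$, each term-free correction at most doubles the largest term-free discrepancy. There are finitely many corrections, so positivity is preserved if $\varepsilon$ is small. The corrections for sets containing a term can then be made without losing positivity, by Step 2. ∎

### S2.3 From equal regressions to equal data

Suppose two models have the same $P$ and $b$ but different $\tau$. Multiply all terms in both models by a small constant and take $Y\in\{-1,1\}$. The conditional laws of $Y$ are now determined by their means, so the two models have identical data.

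These outcomes can also be made additive for each individual. Let there be $d$ terms, scaled so that $|f_h|<1/d$. Draw a uniform term index $\iota$ and an independent uniform $\omega\in(-1,1)$, and put

$$Y=\operatorname{sign}(-\omega)+\sum_{h\in H_s}1\{\iota=h\}\{\operatorname{sign}(d f_h-\omega)-\operatorname{sign}(-\omega)\}.$$

Then $Y=\pm1$ almost surely and has the required mean. For each value of $(\iota,\omega)$, it has the required additive form.

### S2.4 Completion of the proof

**Available arrays are known.** Sinks are removed by R3. To pass from a term-free $C$ to a connected component $C'$, order the members of $C$ by their outputs. Repeated use of R3 gives $Q[C_{\le i}]$ for each initial segment. Rule R2 then gives

$$Q[C']=\prod_{i\in C'}\frac{Q[C_{\le i}]}{Q[C_{<i}]}.$$

So $P$ determines the available coordinates. Conversely, they determine $P$, because the recursion for $Q[D_s]$ visits only available sets.

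**Equation (2) holds.** The recursion is linear in $\eta$ for every set containing a term. Consider the property that, after deleting its term if it has one, a set has only available components. This holds for $D_s\cup\{h\}$ when $s\ge1$. It is preserved by removing a sink and by passing to a component. Hence the recursion for $b$ never uses $\xi$.

**The attainable coordinates.** By Lemmas 1 and 2, the pairs $(\xi,\eta)$ arising from models with design law $P$ are exactly those with $\xi$ in a certain nonempty open set $\Xi_P$ and $\eta$ arbitrary. This proves the assertion about the column space.

**The equivalences.** If (b) holds, then $\tau=w^\top\mathbf B_P\eta=w^\top b$, which is (c). Clearly (c) implies (a).

Assume (a). By Section S2.3, $\tau$ is determined by $P$ and $b$. Holding $\eta$ fixed shows that $c_P$ is constant on $\Xi_P$, and hence is a constant polynomial. Comparing any $\eta\in\ker\mathbf B_P$ with $\eta=0$ shows that $c_P$ is orthogonal to this kernel. This is (b).

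**When (b) fails.** Suppose $c_P(\xi)$ lies outside the row space for some $\xi$. Because $c_P$ is polynomial, this happens for some $\xi\in\Xi_P$. Varying $\eta$ along the kernel then gives every real value of $\tau$, for every attainable $b$.

Otherwise $c_P(\xi)=\mathbf B_P^\top w(\xi)$ for a nonconstant polynomial $w$ with values in the column space. For $b$ outside a proper subspace of the column space, $\tau=w(\xi)^\top b$ is nonconstant. Its range on $\Xi_P$ then contains an interval. ∎

For the operation count in Section 5.2, only subsets of the sets $D_s\cup\{h\}$ are needed. Each such set has at most $2^{n+1}$ subsets, and $V$ has at least $2^n$ levels. The polynomial $c_P$ has degree at most $n$. By the Schwartz–Zippel lemma, a point with independent uniform coordinates in $\{1,\dots,N\}$ fails to reveal nonconstancy with probability at most $n/N$.

## S3 Proof of Theorem 2

We use one fact from computability theory [21]. No algorithm that always halts answers "yes" for every Turing machine that accepts the empty input and "no" for every one that halts and rejects it.

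From a machine we will compute an instance in which the effect is identified if the machine accepts, and is not identified if it rejects. We first use terms, and convert to a list of pairs in Section S3.6.

### S3.1 Two-stack machines

A two-stack machine has a finite alphabet $\Gamma$ and finitely many states, including start, accept, and reject. A configuration is $(q,\alpha,\beta)$, where $q$ is a state and $\alpha,\beta$ are words written with the top symbol first. The initial configuration is $(\text{start},\varnothing,\varnothing)$. A rule $(q,r,r')\to(\tilde q,w,w')$ sends $(q,r\alpha,r'\beta)$ to $(\tilde q,w\alpha,w'\beta)$. There are finitely many rules, and we require that:

* at most one rule applies to any configuration;
* no rule applies in the states accept and reject;
* every rule increases the total length of the two stacks.

Every Turing machine can be converted to this form. In the standard simulation, the first rule pushes bottom markers, and each later rule pops one symbol from a stack determined by the state. To meet the third requirement, add a padding symbol # and let each rule also push two copies of it. A state that finds # on the stack it reads pops it, pushes two copies on the other stack, and remains unchanged. It reaches an ordinary symbol after finitely many such steps.

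### S3.2 Two kinds of blocks

A block is a small diagram with a measured *root*, on whose value we condition.

A *switch* has root $X$, a measured child $M$, and an unmeasured parent $W$ of $M$.

A *memory* has root $O$ and measured variables $L_k$ for $k\in\{*,0,1\}\sqcup\Gamma$. The parents of $L_k$ are $O$, an unmeasured variable $U_L$ common to the block, and a private unmeasured variable $U_k$.

To certain sets of arguments we attach linear spaces of functions of the block's measured variables.

| Block | Arguments | Space |
|---|---|---|
| Switch | $M$ | $\mathcal G$: functions of $M$ |
| Switch | $X$ | $\mathcal X$: functions of $X$ |
| Switch | $W$ | $\mathcal W$: functions $\varphi$ with $\mathrm E[\varphi\mid X]$ constant |
| Memory | $L_k$ | $\mathcal F_k$: functions of $L_k$ |
| Memory | $O$ and all private $U_j$, $j\ne k$ | $\mathcal N_k$: functions $\varphi$ with $\mathrm E[\varphi\mid O,L_k]$ depending only on $O$ |
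| Memory | $O$ and all $L_k$ | $\mathcal A$: all functions |

These spaces depend only on the observed law of the block given its root.

**Lemma 3.** *In every model of a block, the conditional expectation of a function of the listed arguments, given the measured variables, lies in the listed space. For every positive law of the block given its root, there is a model with that law in which every element of every listed space arises in this way.*

*Proof.* Only $\mathcal W$ and $\mathcal N_k$ need an argument. The first assertion holds because $W$ is independent of $X$, and $(U_j)_{j\ne k}$ is independent of $(O,L_k)$.

Every positive law can be realized with positive mechanisms. This is immediate for a switch. For a memory, consider the channel that independently replaces each $L_k$ by a uniform level with probability $\delta$. For small $\delta>0$, its inverse maps each $P(\cdot\mid o)$ to a probability law. Let $U_L$ contain one draw from that law for each $o$, and generate $L$ by passing the draw indexed by $O$ through the channel.

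Given $\varphi\in\mathcal N_k$, introduce a term $h$ with the listed arguments. For each set $C$ of mechanisms in the block, define $Q[C\cup\{h\}]$ by summing $\varphi(o,l)P(l\mid o)$ over the coordinates of $l$ outside $C$. Rules R1 and R3 hold. The only disconnected set is $\{k,h\}$, and R2 for that set is the definition of $\mathcal N_k$.

Lemma 2 therefore realizes $\varphi$ without changing the observed law. Using one term for each element of a basis realizes all the spaces at once. The same argument applies to $\mathcal W$, with $Q[\{M,h\}]=\varphi P(m\mid x)$ and $Q[\{h\}]=\mathrm E[\varphi\mid X]$. ∎

Now take several blocks that are independent given their roots, and form a term by choosing one set of arguments from each. Its conditional expectation lies in the tensor product of the corresponding spaces. In the models of Lemma 3, every element of that tensor product arises. Both statements follow by expanding functions as sums of products. We may therefore specify a term by naming its space.

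### S3.3 Encoding the machine as linear equations

Take two memories, and mark the second with primes. Call a tensor product of one listed space from each a *memory space*.

**Lemma 4.** *From a machine one can compute a list of memory spaces $\mathcal Y_0,\dots,\mathcal Y_\ell$ and a family $\mathcal Z$ of subsets of $\{1,\dots,\ell\}$ such that the system*

$$y_0+\sum_{j\in Z}y_j=0\quad(Z\in\mathcal Z),\qquad y_j\in\mathcal Y_j, \tag{4}$$

*has the following properties.*

*(i) If the machine accepts, then for all positive laws and all solutions, $\mathrm E[y_0\mid O,O']$ is a function of $O$ plus a function of $O'$.*

*(ii) If it rejects, there are positive laws with binary roots, and a solution, for which $\mathrm E[y_0\mid O,O']$ does not have that form.*

*Proof.* **Operators.** Fix a reference level $o^\circ$, and define

$$T_k\varphi=\mathrm E[\varphi\mid O=o^\circ,L_k]-\mathrm E[\varphi\mid O=o^\circ].$$

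The map $T_k$ takes values in $\mathcal F_k$, annihilates $\mathcal N_k$, and acts on $\mathcal F_k$ by centering. Put $\kappa=2|\Gamma|+2$. On centered functions of $L_0$, define

$$S_g=\kappa^3T_0T_1T_g\quad(g\in\Gamma),\qquad S_{g_1\cdots g_d}=S_{g_d}\cdots S_{g_1}.$$

The empty word gives the identity, and $S_{w\alpha}=S_\alpha S_w$.

**Equations.** Given an unknown $y\in\mathcal F_j\otimes\mathcal F'_{j'}$, a *step to $(k,k')$* introduces three new unknowns and one equation:

$$y-\tilde y=\nu+\nu',\qquad \tilde y\in\mathcal F_k\otimes\mathcal F'_{k'},\quad \nu\in\mathcal N_k\otimes\mathcal A',\quad \nu'\in\mathcal A\otimes\mathcal N'_{k'}. \tag{5}$$

Let a bar denote centering in both variables at the reference levels. Applying $T_k\otimes T'_{k'}$ to (5) gives

$$\bar{\tilde y}=(T_k\otimes T'_{k'})\bar y. \tag{6}$$

Introduce an unknown $z_q\in\mathcal F_0\otimes\mathcal F'_0$ for each state $q$, and impose $z_{\rm accept}=0$.

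For each rule $(q,r,r')\to(\tilde q,w,w')$, take a sequence of steps from $z_q$ that follows the operators $T$ in $S_r\otimes S'_{r'}$. Pad the shorter side with steps to index $0$. Take a second sequence from $z_{\tilde q}$ for $S_w\otimes S'_{w'}$. Equate the two final unknowns after multiplying them by $\kappa^{3(|r|+|r'|)}$ and $\kappa^{3(|w|+|w'|)}$, respectively. By (6), every solution satisfies

$$(S_r\otimes S'_{r'})\bar z_q=(S_w\otimes S'_{w'})\bar z_{\tilde q}. \tag{7}$$

Finally, let $y_0$ be the result of a step from $z_{\rm start}$ to $(*,*)$.

**Conversion to the form (4).** The system so far is finite and homogeneous, with integer coefficients. An equation $y+y^-=0$ creates a negated copy of an unknown, and repeating it creates a copy. Using enough copies, rewrite every equation to say that a sum of distinct unknowns is zero.

Create one further negated copy $y_\dagger$ of $y_0$, and add $y_0+y_\dagger$ to every equation that does not contain $y_0$. The result has the form (4) and is equivalent to the original system.

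**Proof of (i).** Apply $S_\alpha\otimes S'_\beta$ to (7). It follows that $(S_\alpha\otimes S'_\beta)\bar z_q$ is unchanged as the configuration $(q,\alpha,\beta)$ moves through a computation. If the machine accepts, then $\bar z_{\rm start}=0$, and (6) gives $\bar y_0=0$. Thus $y_0$ is a function of $L_*$ plus a function of $L'_*$. This proves (i).

**Proof of (ii): a finite set of configurations.** Suppose the machine stops in a rejecting configuration of total length $d$. Let $\mathcal C$ consist of this configuration and all configurations that lead to it. Every member has total length at most $d$, because the rules increase length.

The set $\mathcal C$ contains the initial configuration and no accepting configuration. By determinism, a configuration to which a rule applies belongs to $\mathcal C$ if and only if its successor does.

**The law of the memories.** Let $\Omega$ be the set of words of length at most $d$. For $k\ne*$, let $L_k$ take values in $\Omega\times\{-1,1\}$. For each $g\in\Gamma$, extend the injection $\alpha\mapsto g\alpha$, defined for $|\alpha|<d$, to a permutation $\pi_g$ of $\Omega$.

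Define $P^\circ$ as the equal mixture of the following $\kappa$ laws for $(L_k)_{k\neq *}$. Apart from the stated coupling, the variables in each law are independent and uniform.

* No coupling.
* $L_0=L_1$.
* For each $g$, the coupling $L_1=L_g$.
* For each $g$, the coupling $L_g=(\alpha,\sigma)$ and $L_0=(\pi_g\alpha,\tilde\sigma)$. Here $\tilde\sigma=\sigma$ if $|\alpha|<d$, and otherwise $\tilde\sigma$ is an independent fair sign.

The mixture is positive and has uniform one-variable margins.

Let $O$ and $L_*$ take values $\pm1$, and put $e(\alpha,\sigma)=\sigma1\{\alpha=\varnothing\}$. Give both memories the law

$$P(l_*,l\mid o)=\frac{1+ol_*/2}{2}\;P^\circ(l)\,\Big\{1+\tfrac12(l_*-o/2)\,e(l_0)\Big\}.$$

This is a positive law. It satisfies $\mathrm E[L_*\mid o]=o/2$, and its $l$-margin is $P^\circ$ for both values of $o$.

**The solution.** Let $\varphi(\alpha,\sigma)=\sigma u(\alpha)$ be a function of $L_0$, and extend $u$ by zero outside $\Omega$. Each of the pairs $(L_0,L_g)$, $(L_g,L_1)$, and $(L_1,L_0)$ is dependent in just one law of the mixture. Hence

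$$S_g\varphi(\alpha,\sigma)=\sigma u(g\alpha),\qquad \mathrm E[\varphi\mid o,l_*]=\frac{(l_*-o/2)\,u(\varnothing)}{2|\Omega|}. \tag{8}$$

The second identity shows that $\varphi-T_*\varphi\in\mathcal N_*$. Also, $\psi-T_k\psi\in\mathcal N_k$ for every $\psi\in\mathcal F_j$ when $j,k\ne*$, because $P^\circ$ does not depend on $o$.

Set

$$z_q\big((\alpha,\sigma),(\beta,\sigma')\big)=\sigma\sigma'\,1\{(q,\alpha,\beta)\in\mathcal C\}.$$

Complete each step by taking $\tilde y=(T_k\otimes T'_{k'})y$. Equation (5) then holds with

$$\nu=\big((1-T_k)\otimes1\big)y,\qquad \nu'=\big(T_k\otimes(1-T'_{k'})\big)y.$$

We have $z_{\rm accept}=0$. By (8), the equation for a rule states that $(q,r\alpha,r'\beta)\in\mathcal C$ if and only if $(\tilde q,w\alpha,w'\beta)\in\mathcal C$, which is true.

Because the initial configuration lies in $\mathcal C$, (8) also gives

$$\mathrm E[y_0\mid o,o']=\frac{(o-o^\circ)(o'-o'^{\circ})}{16|\Omega|^2}.$$

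This is not a function of $o$ plus a function of $o'$. ∎

### S3.4 Combining the equations into one outcome

Add $\ell$ switches $(X_j,M_j,W_j)$. Put $J=\ell+2$, $X_{\ell+1}=O$, and $X_{\ell+2}=O'$. Let $I$ collect the measured variables of all $J$ blocks, including the roots $X=(X_1,\dots,X_J)$. Define terms as follows.

| Term | Spaces at the switches | Memory space |
|---|---|---|
| $0$ | $\mathcal G$ at every switch | $\mathcal Y_0$ |
| $j$, for $1\le j\le\ell$ | $\mathcal X$ at switch $j$, and $\mathcal G$ elsewhere | $\mathcal Y_j$ |
| $Z$, for each subset $Z\notin\mathcal Z$ | $\mathcal X$ at the switches in $Z$, and $\mathcal W$ elsewhere | $\mathcal A\otimes\mathcal A'$ |

Let $\mathcal M^+$ be the space of term $0$, and let $\mathcal M^-$ be the sum of the spaces of the other terms.

For a function $F$ of $I$, write $(\mathsf CF)(x)=\mathrm E[F\mid X=x]$. Let $\rho_j$ act on functions of $x$ by setting $x_j$ to a reference level $x_j^\circ$. Define

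$$\Delta=\prod_{j=1}^J(1-\rho_j)\,\mathsf C .$$

**Lemma 5.** *If the machine accepts, then $\Delta$ vanishes on $\mathcal M^+\cap\mathcal M^-$ for all positive laws. If it rejects, there are positive laws with binary roots and $F\in\mathcal M^+\cap\mathcal M^-$ with $\Delta F\ne0$.*

*Proof.* Suppose the machine accepts, and consider a relation

$$F_0+\sum_jF_j+\sum_{Z\notin\mathcal Z}F_Z=0$$

with each function in the space of its term. Fix $x$. At switch $j$, define two linear functionals:

$$\lambda_j^1\varphi=\mathrm E[\varphi\mid x_j]-\mathrm E[\varphi\mid x_j^\circ],\qquad \lambda_j^0\varphi=\sum_m\{P(m\mid x_j)-P(m\mid x_j^\circ)\}\,\varphi(x_j^\circ,m).$$

They agree on $\mathcal G$. The first annihilates $\mathcal W$, and the second annihilates $\mathcal X$.

Let $\lambda^Z$ apply $\lambda_j^1$ at the switches in $Z$ and $\lambda_j^0$ at the others. For $0\le j\le\ell$, put $y_j=\lambda^{\{1,\dots,\ell\}}F_j\in\mathcal Y_j$. Then

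$$\lambda^ZF_0=y_0,\qquad \lambda^ZF_j=1\{j\in Z\}\,y_j\ \ (j\geq1),\qquad \lambda^ZF_{Z'}=0\ \ (Z'\ne Z).$$

Applying $\lambda^Z$ to the relation for each $Z\in\mathcal Z$ gives (4). By Lemma 4(i),

$$\Delta F_0(x)=(1-\rho_{\ell+1})(1-\rho_{\ell+2})\,\mathrm E[y_0\mid o,o']=0.$$

Suppose instead that the machine rejects. Take the laws and solution of Lemma 4(ii). Let the switch variables take values $\pm1$, with $\mathrm E[M_j\mid X_j]=X_j/2$. Then $x_j/2\in\mathcal X$ and $m_j-x_j/2\in\mathcal W$. Put

$$e_Z=\prod_{j\in Z}\frac{x_j}{2}\prod_{j\notin Z}\Big(m_j-\frac{x_j}2\Big),$$

and define

$$F_0=y_0\sum_Ze_Z=y_0\prod_jm_j,\qquad F_j=y_j\sum_{Z\ni j}e_Z=y_j\,\frac{x_j}2\prod_{k\ne j}m_k.$$

For $Z\notin\mathcal Z$, let $F_Z=-(y_0+\sum_{j\in Z}y_j)e_Z$. Each function lies in its required space, and their sum is zero by (4). Finally, $\mathsf CF_0=\mathrm E[y_0\mid o,o']\prod_{j\le\ell}(x_j/2)$, so $\Delta F_0\neq0$. ∎

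### S3.5 Making the treatment effect depend on the machine

Complete the diagram with measured variables $A,G,N_1,\dots,N_J$ and unmeasured variables $U_G,R_0,\dots,R_J$, as follows.

| Variable | Parents |
|---|---|
| $A$ | $R_0$ |
| $N_j$ | $R_{j-1},R_j$ |
| $X_j$ | $N_j$ |
| $G$ | $A,U_G$ |

Add the arguments $(G,R_J)$ to term $0$, and add $(U_G,R_J)$ to each of the other terms. Include one extra term whose arguments are $G$ and all of $I$. Given $X$, the blocks are independent of each other and of all the new variables.

**If the machine accepts, the effect is identified.** Take any model. Hold $(G,U_G,R_J)$ at $(g,u,r)$, and average the outcome mean over the unmeasured variables of the blocks, given $I$. The result is a function of $I$ of the form

$$F(g,u,r)=F^*(g)+F^+(g,r)+F^-(u,r).$$

Here $F^*$ is the extra term, $F^+(g,r)\in\mathcal M^+$, and $F^-(u,r)\in\mathcal M^-$.

As a function of $I$, the observed regression at $(A,G,N)=(a,g,\mathbf n)$ is $\mathrm E[F(g,U_G,R_J)\mid a,g,\mathbf n]$. Let $\Psi$ be any linear map, determined by $P$, from functions of $I$ to functions of $x$. The data therefore determine

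$$\mathrm E[\Psi F(g,U_G,R_J;x)\mid a,g,\mathbf n]\qquad\text{for all }a,g,\mathbf n,x. \tag{9}$$

The counterfactual mean is $\mathrm E[Y^a]=\mathrm E[\mathsf CF(G^a,U_G,R_J;X)]$.

By Lemma 5, there is a linear map $\Lambda$ that equals $\Delta$ on $\mathcal M^+$ and vanishes on $\mathcal M^-$. Extend it to all functions of $I$ in a way that depends only on $P$. Put $\Psi_j=\rho_j\prod_{k<j}(1-\rho_k)\mathsf C$. Telescoping gives

$$\mathsf C=\sum_{j=1}^J\Psi_j+\Lambda+(\Delta-\Lambda).$$

We identify the contribution of each summand to the treatment effect.

*The summands $\Psi_j$.* Let $Y_j=\Psi_jF(G,U_G,R_J;X)$. Its mean given $(A,G,N,X)$ is known from (9), and it does not depend on $X_j$.

The variables $(A,N_{<j})$ are generated from $R_0,\dots,R_{j-1}$ and independent noise. The variables $(X_{>j},R_J)$ are generated from $R_j,\dots,R_J$ and independent noise. The pair $(G^a,U_G)$ is independent of both groups, and $X_{<j}$ is generated from $N_{<j}$ alone.

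Hence $Y_j^a$ is independent of $A$ given $N_{<j}$. Its mean is identified by adjustment:

$$\mathrm E[Y_j^a]=\mathrm E\big[\mathrm E[Y_j\mid A=a,N_{<j}]\big].$$

*The summand $\Lambda$.* Since $\Lambda F^-=0$, we can write $\Lambda F=\psi(g,r;x)$. The variable $G^a$ is independent of $(R_J,X)$, and $R_J$ is independent of $(G,X)$ given $(A,N)$. As in the front-door formula [22],

$$\mathrm E[\psi(G^a,R_J;X)]=\sum_gP(g\mid a)\sum_{a',\mathbf n,x}P(a',\mathbf n,x)\,\mathrm E[\psi(g,R_J;x)\mid a',g,\mathbf n].$$

The right side is known from (9).

*The summand $\Delta-\Lambda$.* This map annihilates $F^+$, so $(\Delta-\Lambda)F=\psi_1(g;x)+\psi_2(u,r;x)$. The part $\psi_2$ is unaffected by treatment.

Average (9) over $P(g,\mathbf n\mid a)$, with $x$ held fixed. Because $(U_G,R_J)$ is independent of $A$, the result is

$$\sum_gP(g\mid a)\psi_1(g;x)+\mathrm E[\psi_2(U_G,R_J;x)].$$

Its contrast in $a$, averaged over $P(x)$, is the effect of treatment on $\psi_1(G;X)$.

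Every contribution is determined by the data, so the effect is identified at every design law.

**If the machine rejects, the effect is not identified.** Take $F$ from Lemma 5. By Lemma 3, there are models of the blocks in which

$$F=\mathrm E[f^+\mid I]=\mathrm E[f^-\mid I].$$

Here $f^+$ is a function of the block arguments of term $0$, and $f^-$ is a sum of functions of the block arguments of the other terms of Section S3.4.

Code $A,G,N_j,X_j$ as $\pm1$. Let $R_j=(\sigma_j,\sigma_j')$ consist of independent fair signs, except that $\sigma_0'=1$. Specify positive mechanisms through their means:

$$\mathrm E[A\mid R]=\frac{\sigma_0}4,\qquad \mathrm E[N_j\mid R]=\frac{\sigma_{j-1}\sigma_j+\sigma'_{j-1}\sigma'_j}{4},\qquad \mathrm E[X_j\mid N_j]=\frac{N_j}2.$$

Expand the product of the conditional probabilities of $A,N_1,\dots,N_J$. In every nonconstant monomial, a sign with the largest index occurs exactly once. So $(A,N)$ is uniform.

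After multiplication by $\sigma_J'$ or by $\sigma_J$, only the monomial that uses the whole corresponding chain of signs has nonzero mean. Thus, with $\zeta=4^J\sigma_J'$ and $\zeta_1=4^{J+1}\sigma_J$,

$$\mathrm E[\zeta\mid A,N]=\prod_jN_j,\qquad \mathrm E[\zeta_1\mid A,N]=A\prod_jN_j.$$

The variables $(A,G,U_G)$ form a switch. By Lemma 3, we can arrange that $\mathrm E[G\mid A]=A/2$ and that some function $\chi(U_G)$ satisfies $\mathrm E[\chi\mid A,G]=G-A/2$.

Consider two models with these mechanisms and with outcome means

$$\varepsilon\,G\zeta f^+\qquad\text{and}\qquad \varepsilon\,(\chi\zeta+\zeta_1/2)f^-.$$

Both have the required additive form. Given the measured variables, $U_G$, $R$, and the unmeasured variables of the blocks are mutually independent. Both observed regressions therefore equal $\varepsilon\,G\,F\prod_jN_j$. For small $\varepsilon>0$ and $Y\in\{-1,1\}$, the two models have the same observed law.

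In the second model the treatment effect is zero, because no argument of the outcome mean is a descendant of $A$. In the first, $\mathrm E[G^a]=a/2$ and $\mathrm E[N_j\mid X_j]=X_j/2$, so the effect is

$$\varepsilon\,2^{-J}\,\mathrm E\big[X_1\cdots X_J\,(\mathsf CF)(X)\big].$$

This is nonzero, since $X$ is uniform on $\{-1,1\}^J$ and $\Delta F\neq0$.

### S3.6 Reduction to a list of pairs

Give each term a private copy of each of its unmeasured arguments. Each copy has the same children in $V$ as the original. Keep the originals in the diagram, but remove them as parents of $Y$.

This does not change identification. Merging each original with its copies turns a new model into an old one. Conversely, scopes and links in admissible sets are unchanged. Starting from the same mechanisms, Lemma 2 therefore realizes all arrays of any old model in the new diagram.

Now list every pair of parents of $Y$ that do not occur together in a term. Consider a set of parents that contains no listed pair. If it contains an unmeasured variable, it lies within the unique term that uses that variable. Otherwise it lies within the extra term, whose arguments include all measured parents of $Y$.

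The list is therefore equivalent to our additive structure. The whole construction is computable from the machine, so an algorithm for identification would separate accepting from rejecting machines. This proves Theorem 2. ∎

## S4 Proof of Corollary 1

Fix the numbers of levels of $V$, and let $d$ be the total number of entries in the arrays $Q[C]$. These entries are linear in the law of each unmeasured variable separately. By Carathéodory's theorem, applied one variable at a time as in [23], $d+1$ levels suffice for each unmeasured variable.

By Section S2.3, non-identification means that two models have equal $P$ and $b$ but different $\tau$. This is now the solvability of a finite system of polynomial equations and inequalities over the reals, which is decidable [24].

Searching over all numbers of levels therefore detects every non-identified instance in finite time. If a sound proof system established every identified instance, enumerating its proofs alongside this search would decide the problem. A computable bound on the numbers of levels would also decide it. Either would contradict Theorem 2. ∎
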